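\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Nn}{{\mathcal N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Energy and rank of Yang--Mills connections]{A Yang--Mills energy gap
which is linear in the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed Riemannian four-manifold with finite fundamental group, we show
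that every irreducible non-flat Yang--Mills connection of rank $N$ has energy
at least $\varepsilon N$, where $\varepsilon>0$ depends only on the metric.
The connection need not be an instanton, and the metric is arbitrary. The same
holds for the $L^{n/2}$ energy in dimension $n>4$. We also bound the Morse index
by the energy, uniformly in the structure group. Examples show that the linear
growth is optimal and that the hypothesis on the fundamental group cannot be
dropped.
\end{abstract}

\maketitle

Atiyah, Hitchin and Singer proved that the round four-sphere carries an
irreducible $SU(N)$-instanton of charge $k$ exactly when $k\geq N/2$
\cite[\S 8]{AHS}. The least energy of such an instanton is therefore proportional
to $N$. On another simply connected four-manifold, the moduli space has virtual
dimension $4Nk-(N^2-1)(1+b^+)$. This gives a similar lower bound on $k$ for
irreducible instantons which are unobstructed. It gives none for obstructed
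instantons, nor for solutions of the second order Yang--Mills equation which
are not instantons, such as those of \cite{SSU}.

For general solutions one has gap theorems. Under positivity assumptions on
the curvature of the base, these are due to Bourguignon and Lawson \cite{BL},
Gerhardt \cite{Gerhardt}, and Gursky, Kelleher and Streets \cite{GKS1}, among
others. Feehan \cite{Feehan} proved on every closed Riemannian $n$-manifold that a
non-flat Yang--Mills connection with structure group $G$ satisfies
$\|F\|_{L^{n/2}}\geq\varepsilon(g,G)>0$. These theorems do not give a gap which
grows with the group. That leaves the following question, which to our knowledge
was open even for the round $S^4$.

\begin{question}
\label{question}
On a closed simply connected Riemannian four-manifold, does the energy of an
irreducible Yang--Mills connection tend to infinity with its rank? Does it
grow at least linearly?
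\end{question}

We answer both parts affirmatively, with an analogue in every dimension. Below,
$|F|$ is the Hilbert--Schmidt norm of the curvature, not normalized by the rank.

\begin{theorem}
\label{main}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq 2$ with
finite fundamental group, and put $p=\max(2,n/2)$. There is
$\varepsilon=\varepsilon(M,g)>0$ with the following property. Every Hermitian
vector bundle on $M$ with a Yang--Mills connection is the orthogonal sum of two
parallel subbundles $E^{\flat}$ and $E'$, where $E^{\flat}$ is flat and
$$
\int_M|F|^p\;\geq\;\varepsilon\,\rk(E').
$$
In particular, an irreducible non-flat Yang--Mills connection of rank $N$ satisfies
$\int_M|F|^p\geq\varepsilon N$.
\end{theorem}

For instantons, the inequality suggested by the virtual dimension thus holds up to
a constant, whether or not there are obstructions.

\begin{corollary}
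\label{instantons}
Let $(M,g)$ be a closed, oriented, simply connected Riemannian four-manifold. There
is $C=C(M,g)$ such that every anti-self-dual $SU(N)$-connection with $c_2=k$ is the sum
of a trivial connection and an $SU(r)$-connection with $r\leq Ck$.
\end{corollary}

There is also a statement for arbitrary structure groups. If $G$ is a compact Lie
group with Lie algebra $\mathfrak g$, write $|\xi|_B^2=-\tr(\ad\xi)^2$ for the
seminorm on $\mathfrak g$ given by the Killing form.

\begin{theorem}
\label{groups}
Let $(M,g)$ and $p$ be as in Theorem \ref{main}. There is $C=C(M,g)$ such that for
every compact Lie group $G$ and every Yang--Mills connection $A$ on a principal
$G$-bundle over $M$,
$$
\dim\mathfrak g-\dim\mathfrak z_A\leq C\int_M|F_A|_B^p,
\qquad
\mathrm{ind}(A)+\mathrm{nul}(A)\leq C\int_M|F_A|_B^p.
$$
Here $\mathfrak z_A\subset\mathfrak g$ is the centralizer of the holonomy Lie algebra,
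and $\mathrm{ind}$ and $\mathrm{nul}$ are the Morse index and the nullity modulo gauge.
\end{theorem}

For $n=4$ and $G=SU(N)$ the second inequality bounds index plus nullity by
$CN\int|F|^2$. Gursky, Kelleher and Streets \cite{GKS2} obtained a bound with
explicit conformally invariant constants, on four-manifolds of positive Yamabe
invariant. Their bound carries a factor $\dim G$, so it is of order $N^2\int|F|^2$.
The order $N\int|F|^2$ is attained by instantons on $S^4$.

In Section \ref{examples} we show that the exponent $n/2$ cannot be lowered in any
even dimension $n\geq6$. We also show that among finitely presented residually finite
groups, the finite ones are the only ones which may be allowed as the fundamental
group in Theorem \ref{main} when $n\geq4$.

Inequalities of a similar shape, for stable holomorphic bundles, were proposed by
Douglas, Reinbacher and Yau \cite{DRY}. There are also analogues for maps to spheres.
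The dimension spanned by a minimal submanifold is bounded in terms of its volume
\cite{CLY}, and harmonic maps obtained by min-max stabilize as the target grows \cite{KS}.

{\em Remark on the method:}
To prove Theorem \ref{main} one has to exclude connections whose energy is small
compared with $N$. That energy may still be arbitrarily large, so neither small energy
regularity nor Uhlenbeck compactness is available. We count eigenvalues instead.
On a simply connected manifold, any connection of this kind has nearly $N$ small
eigenvalues on sections (Section \ref{frame}), but few on one-forms (Section
\ref{oneforms}). The Yang--Mills equation is used only once, to say that the covariant
derivative of an eigensection is an eigenform with the same eigenvalue. Most of these
derivatives must then vanish, so that most of the bundle is spanned by parallel sections.

\section{Notations}
\label{notations}

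We fix a closed connected Riemannian manifold $(M,g)$ of dimension $n\geq2$, and set
$p=\max(2,n/2)$. The letters $C$ and $c$ stand for positive constants depending only on
$(M,g)$, which may change from line to line. They never depend on a bundle, its rank, or
a connection. All connections are smooth.

The pointwise inner product and norm are written $\langle\,,\rangle$ and $|\cdot|$, and
those of $L^2$ are written $(\,,)$ and $\|\cdot\|$. For a linear map, $|A|^2=\tr A^*A$.
This norm is unchanged when $A$ is composed on either side with a unitary map.

Let $E$ be a Hermitian bundle of rank $N$ with a unitary connection $\nabla$. In a local
orthonormal frame $e_1,\dots,e_n$ of $TM$, the curvature has skew-Hermitian components
$F_{ij}=[\nabla_i,\nabla_j]-\nabla_{[e_i,e_j]}$. Define a nonnegative endomorphism of $E$,
independent of the frame, and its energies by
$$
\Phi=\Big(\sum_{i<j}F_{ij}^*F_{ij}\Big)^{1/2},
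\qquad
\Ee_q=\int_M\tr\Phi^q .
$$
Thus $|F|^2=\tr\Phi^2$, and $\Ee_2$ is the Yang--Mills energy. For $q\geq2$ we have
\begin{equation}
\label{schatten}
\Ee_q\leq\int_M|F|^q .
\end{equation}
The connection is {\em Yang--Mills} if $d_\nabla^*F=0$. It is {\em irreducible} if $E$ has
no parallel subbundle other than $0$ and $E$.

On the universal cover of $M$, the parallel sections of the pullback of $E$ span a parallel
subbundle which is invariant under deck transformations. It descends to a flat parallel
subbundle $E^{\flat}\subset E$, whose fibre is the subspace annihilated by the holonomy Lie
algebra. We write $E'$ for its orthogonal complement.

On $E$-valued one-forms $\alpha=\sum e_j^*\otimes\alpha_j$ we use the Hermitian endomorphism
$\Ff$ and the self-adjoint elliptic operators $L_0$, $L$ given by
$$
(\Ff\alpha)_j=\sum_iF_{ij}\alpha_i,
\qquad
L_0=\nabla^*\nabla+\Ric,
\qquad
L=L_0+2\Ff .
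$$
Since $|\Ff\alpha|^2\leq n\sum_{i,j}|F_{ij}\alpha_i|^2\leq n\sum_i|\Phi\alpha_i|^2$, we have
$\Ff^2\leq n\,(1\otimes\Phi^2)$. Comparing the ordered eigenvalues of the two sides gives
\begin{equation}
\label{Fbound}
\tr\big((\Ff^2)^{p/2}\big)\leq n^{1+p/2}\tr\Phi^p .
\end{equation}

If $H$ is one of these operators, or $\nabla^*\nabla$, then $\Nn(H,\tau)$ is the number of
its eigenvalues which are $\leq\tau$, with multiplicity. By the min-max principle, this is the
largest dimension of a space of smooth sections on which $(Hu,u)\leq\tau\|u\|^2$.

\section{Counting eigenvalues uniformly in the rank}
\label{counting}

In this section $V$ is any Hermitian bundle on $M$ with a unitary connection, $R\geq1$ is a
smooth Hermitian endomorphism of $V$, and $T=\nabla^*\nabla+R$. Let $(\varphi_k)$ be an
orthonormal basis of eigensections of $T$, with eigenvalues $\lambda_k\geq1$.

\begin{lemma}
\label{density}
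There is $a=a(M,g)$ such that for all $x\in M$, all unit vectors $v\in V_x$ and all $\tau>0$,
$$
\sum_{\lambda_k\leq\tau}|\langle\varphi_k(x),v\rangle|^2\leq a\tau^p .
$$
\end{lemma}

\begin{proof}
The sum is empty for $\tau<1$, so suppose $\tau\geq1$. By Kato's inequality, the norm of a
solution of $\partial_tu+Tu=0$ is a subsolution of the scalar heat equation. Hence the kernel
of $e^{-tT}$ at $(x,y)$ has operator norm at most $k_t(x,y)$, the scalar heat kernel of $M$
\cite{HSU}. For $0<t\leq1$ we have $k_t(x,x)\leq Ct^{-n/2}\leq Ct^{-p}$. Taking $t=1/\tau$,
$$
\sum_{\lambda_k\leq\tau}|\langle\varphi_k(x),v\rangle|^2
\leq e\sum_ke^{-\lambda_k/\tau}|\langle\varphi_k(x),v\rangle|^2
\leq e\,k_{1/\tau}(x,x)\leq a\tau^p.\qedhere
$$
\end{proof}

Next comes a Cwikel--Lieb--Rozenblum inequality for matrix potentials. On $\rr^n$ such an
inequality is due to Hundertmark \cite{Hundertmark}. The form we need follows from Frank's
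\cite[Theorem 3.2]{Frank}, which rests on a method of Rumin \cite{Rumin}. We reproduce their
argument, since it is essential here that the constant be independent of $V$.

\begin{proposition}
\label{clr}
Let $W\geq0$ be a continuous Hermitian endomorphism of $V$. Let $S$ be a finite dimensional
space of smooth sections such that $(Tu,u)\leq(Wu,u)$ for all $u\in S$. Then
$\dim S\leq C\int_M\tr W^p$.
\end{proposition}

\begin{proof}
Choose a basis $u_1,\dots,u_m$ of $S$ with $(Tu_i,u_j)=\delta_{ij}$. Define an endomorphism
$\rho\geq0$ of $V$ by $\langle\rho(x)v,v\rangle=\sum_j|\langle u_j(x),v\rangle|^2$, and put
$p'=p/(p-1)$. We first show that
\begin{equation}
\label{rumin}
\int_M\tr\rho^{p'}\leq Cm .
\end{equation}
For $\tau>0$, split $u_j=u_j^{\leq\tau}+u_j^{>\tau}$ according to the spectrum of $T$. Then
\begin{equation}
\label{layers}
m=\sum_j(Tu_j,u_j)=\int_M\int_0^\infty\sum_j|u_j^{>\tau}(x)|^2\,d\tau\,dx .
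\end{equation}
Write $u_j=\sum_kc_{jk}\lambda_k^{-1/2}\varphi_k$. The sequences $(c_{jk})_k$ are orthonormal
in $\ell^2$. For a unit vector $v\in V_x$, Bessel's inequality, the formula
$\lambda^{-1}=\int_\lambda^\infty s^{-2}ds$ and Lemma \ref{density} give
$$
\sum_j|\langle u_j^{\leq\tau}(x),v\rangle|^2
\leq\sum_{\lambda_k\leq\tau}\frac{|\langle\varphi_k(x),v\rangle|^2}{\lambda_k}
\leq a\int_0^\infty\min(s,\tau)^p\,\frac{ds}{s^2}\leq2a\tau^{p-1}.
$$
Put $\sigma=\langle\rho(x)v,v\rangle$. As long as $2a\tau^{p-1}\leq\sigma/4$, the triangle
inequality in $\cc^m$ shows that $\sum_j|\langle u_j^{>\tau}(x),v\rangle|^2\geq\sigma/4$. So
$$
\int_0^\infty\sum_j|\langle u_j^{>\tau}(x),v\rangle|^2\,d\tau
\geq\frac\sigma4\Big(\frac{\sigma}{8a}\Big)^{1/(p-1)}=c\,\sigma^{p'}.
$$
Summing over an orthonormal eigenbasis of $\rho(x)$ and using \eqref{layers}, we get \eqref{rumin}.

By the hypothesis on $S$ and H\"older's inequality for traces and for integrals,
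$$
m\leq\sum_j(Wu_j,u_j)=\int_M\tr(W\rho)\leq\Big(\int_M\tr W^p\Big)^{1/p}(Cm)^{1/p'},
$$
and the proposition follows.
\end{proof}

\section{An almost parallel frame}
\label{frame}

On a simply connected manifold, a bundle whose curvature is everywhere small in operator norm
is trivial, with a threshold independent of the rank; see Gromov \cite{Gromov} and Listing
\cite[Theorem 2.1]{Listing}. We need a substitute when only $\Ee_2/N$ is small. The bundle
need not be trivial then, so the frame has to be allowed to degenerate.

\begin{proposition}
\label{frameprop}
Suppose $M$ is simply connected, and let $\nabla$ be any unitary connection on a bundle $E$ of
rank $N$. There is a smooth bundle map $U:M\times\cc^N\to E$, of operator norm at most $1$ at
every point, such that
$$
\int_M|\nabla U|^2+\int_M\tr(1-UU^*)\leq C\,\Ee_2 .
$$
\end{proposition}

The proof occupies the next two subsections. We build $U$ by parallel transport along the edges
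of a triangulation. The vertices are moved at random, as in the Federer--Fleming deformation
argument, so that integrals of $|F|^2$ over edges and triangles are controlled by its integral
over $M$.

\subsection{Straight simplices}

Embed $M$ in a Euclidean space. Replacing $g$ by the induced metric changes both sides of the
inequality to be proved by bounded factors, so we may assume that $g$ is the induced metric.
Let $\Pi$ be the nearest point retraction of a tubular neighborhood onto $M$. Diameters will be
Euclidean. For $k=1,2$ and points $z_0,\dots,z_k\in M$ close to one another, define a map on the
standard simplex by
$$
[z_0,\dots,z_k]:\Delta^k\to M,\qquad t\mapsto\Pi\Big(\sum t_iz_i\Big).
$$

\begin{lemma}
\label{average}
There is $\delta>0$ with the following property. Let $k\leq2$, and let $B_0,\dots,B_k$ be open
subsets of $M$ whose union has diameter at most $\delta$. For every continuous $f\geq0$ on $M$ and
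every $t\in\Delta^k$,
$$
\int_{B_0\times\dots\times B_k}f\big([z_0,\dots,z_k](t)\big)\,dz_0\cdots dz_k\leq C\int_Mf .
$$
\end{lemma}

\begin{proof}
Choose $i$ with $t_i\geq1/3$, and fix the points $z_j$ for $j\neq i$. Put $w=\sum_{j\neq i}t_jz_j$
and define $\psi:B_i\to M$ by $\psi(z)=\Pi(t_iz+w)$. For $z,z'\in B_i$, the segment from
$t_iz'+w$ to $t_iz+w$ stays within distance $\delta$ of $z$. Along it, $d\Pi$ differs by at most
$C\delta$ from $d\Pi_z$, which is the orthogonal projection onto $T_zM$. The component of $z-z'$
normal to $T_zM$ has length at most $C|z-z'|^2$. Therefore
$$
|\psi(z)-\psi(z')-t_i(z-z')|\leq C\delta\,|z-z'| .
$$
For small $\delta$ this gives $|\psi(z)-\psi(z')|\geq|z-z'|/6$. So $\psi$ is injective with Jacobian
at least $6^{-n}$, and $\int_{B_i}f\circ\psi\leq6^n\int_Mf$. Now integrate over the other points.
\end{proof}

Fix such a $\delta$. Let $P(y,x):E_y\to E_x$ be parallel transport along $[y,x]$, so that
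$P(x,y)=P(y,x)^{-1}$. Put
$$
h(z_0,\dots,z_k)=\int_{\Delta^k}|F|^2\circ[z_0,\dots,z_k].
$$

\begin{lemma}
\label{transport}
If $x,y,z$ lie in a set of diameter at most $\delta$, then
$$
|\nabla_xP(y,x)|^2\leq C\,h(y,x),
\qquad
|P(y,z)P(x,y)-P(x,z)|^2\leq C\,h(x,y,z),
$$
where $\nabla_x$ is the covariant derivative in the variable $x$.
\end{lemma}

\begin{proof}
Let $\gamma(s,t)$, $0\leq t\leq1$, be a smooth family of paths with a common starting point. Let
$P_{s,t}$ be parallel transport along $\gamma(s,\cdot)$ from time $0$ to time $t$. Then
$\nabla_t\nabla_sP_{s,t}=F(\partial_t\gamma,\partial_s\gamma)P_{s,t}$ and $\nabla_sP_{s,0}=0$. Since
$P_{s,t}$ is unitary,
\begin{equation}
\label{variation}
|\nabla_sP_{s,1}|\leq\int_0^1|F(\partial_t\gamma,\partial_s\gamma)|\,dt .
\end{equation}
The first inequality follows by letting $x$ move in $[y,x]$ and applying Cauchy--Schwarz.

For the second, take $\gamma(s,t)=\Pi\big((1-t)x+t(1-s)y+tsz\big)$. Then $P_{0,1}=P(x,y)$ and
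$P_{1,1}=P(x,z)$, and the endpoint $\gamma(s,1)$ runs along $[y,z]$. Hence
$$
|P(y,z)P(x,y)-P(x,z)|\leq\int_0^1|\nabla_sP_{s,1}|\,ds
\leq C\int_0^1\!\!\int_0^1|F|(\gamma(s,t))\,t\,dt\,ds .
$$
Here $t\,dt\,ds$ is the area element of $\Delta^2$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{Construction of the frame}

\begin{proof}[Proof of Proposition \ref{frameprop}]
We make the following choices, independently of $E$ and $\nabla$. Take a triangulation of $M$
in which the open star $B_a$ of each vertex $a$ has diameter at most $\delta/2$. Take a smooth
partition of unity $(\chi_a)$ with $\chi_a$ supported in $B_a$. Take a base vertex $o$, and for each
vertex $a$ an edge path $\gamma_a$ from $o$ to $a$. For $a\neq b$, the stars $B_a$ and $B_b$ meet
only if $ab$ is an edge. The stars of the vertices of any simplex have a common point, so their
union has diameter at most $\delta$.

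For $y=(y_a)\in\prod_aB_a$ put
$$
Q(y)=\sum_a\int_{B_a}h(y_a,x)\,dx+\sum_{ab}\int_{B_a\cap B_b}h(y_a,y_b,x)\,dx
+\sum_{abc}h(y_a,y_b,y_c),
$$
where the sums run over vertices, edges and triangles. By Lemma \ref{average} and Fubini's
theorem, the mean value of $Q$ is at most $C\Ee_2$. Fix $y$ with $Q=Q(y)\leq C\Ee_2$.

Attach the unitary map $P(y_a,y_b)$ to the oriented edge $ab$, and attach to an edge path the
corresponding composition. Choose a unitary map $\cc^N\to E_{y_o}$, and transport it along
$\gamma_a$ to get $g_a:\cc^N\to E_{y_a}$.

Let $ab$ be an edge. Since $M$ is simply connected, the path $\gamma_a$ followed by $ab$ can be
changed into $\gamma_b$ by finitely many elementary moves, whose number depends only on our
initial choices. A move either inserts or removes an edge followed by its reverse, or exchanges one
side of a triangle with the other two. The first kind does not change the transport. The second
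changes it by at most $CQ^{1/2}$, by Lemma \ref{transport} and the unitary invariance of the norm.
Thus
\begin{equation}
\label{cocycle}
|P(y_a,y_b)g_a-g_b|^2\leq CQ .
\end{equation}

Define a smooth unitary frame on $B_a$ by $U_a(x)=P(y_a,x)g_a$. For $x\in B_a\cap B_b$,
$$
|U_a(x)-U_b(x)|\leq|P(y_a,x)-P(y_b,x)P(y_a,y_b)|+|P(y_a,y_b)g_a-g_b| .
$$
So Lemma \ref{transport} and \eqref{cocycle} give
\begin{equation}
\label{localframes}
\sum_a\int_{B_a}|\nabla U_a|^2+\sum_{a,b}\int_{B_a\cap B_b}|U_a-U_b|^2\leq CQ\leq C\Ee_2 .
\end{equation}

Set $U=\sum_a\chi_aU_a$. As a convex combination of unitary maps, it has operator norm at most $1$.
From $\sum\chi_a=1$ and $\sum d\chi_a=0$ we get
\begin{align*}
\nabla U&=\sum_a\chi_a\nabla U_a+\sum_{a,b}\chi_b\,d\chi_a\otimes(U_a-U_b),\\
1-UU^*&=\frac12\sum_{a,b}\chi_a\chi_b\,(U_a-U_b)(U_a-U_b)^* .
\end{align*}
The proposition now follows from \eqref{localframes}.
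\end{proof}

\subsection{Small eigenvalues on sections}

\begin{corollary}
\label{many}
Suppose $M$ is simply connected. For any unitary connection on a bundle $E$ of rank $N$ and any
$\tau>0$, the operator $\nabla^*\nabla$ on sections of $E$ satisfies
$$
\Nn(\nabla^*\nabla,\tau)\geq N-C(1+\tau^{-1})\,\Ee_2 .
$$
\end{corollary}

\begin{proof}
Consider the nonnegative Hermitian $N\times N$ matrix
$$
A=\frac1{\vol M}\int_M\Big(1-U^*U+\tau^{-1}\sum_i(\nabla_iU)^*\nabla_iU\Big).
$$
Since $\tr(1-U^*U)=\tr(1-UU^*)$, Proposition \ref{frameprop} gives $\tr A\leq C(1+\tau^{-1})\Ee_2$.
The eigenvectors of $A$ with eigenvalue $<1$ span a subspace $S\subset\cc^N$ of dimension at least
$N-\tr A$. For $0\neq v\in S$, the inequality $\langle Av,v\rangle<|v|^2$ reads
$\|\nabla(Uv)\|^2<\tau\|Uv\|^2$. In particular $v\mapsto Uv$ is injective on $S$, and the min-max
principle applies to its image.
\end{proof}

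\section{The spectrum on one-forms}
\label{oneforms}

In this section $M$ is simply connected, and $\nabla$ is still an arbitrary unitary connection. Fix
$\kappa\geq1$ such that all eigenvalues of $\Ric$ have absolute value at most $\kappa-1$. The results
of Section \ref{counting} then apply to $T=L_0+\kappa$ on $V=T^*M\otimes E$.

On scalar one-forms, $\nabla^*\nabla+\Ric$ is the Hodge Laplacian. Its least eigenvalue $\lambda$ is
positive, because $b_1(M)=0$. For $0<\theta<1$ and any one-form $\beta$ it follows that
$$
(1-\theta)\|\nabla\beta\|^2+(\Ric\beta,\beta)\geq\big((1-\theta)\lambda-\theta\kappa\big)\|\beta\|^2 .
$$
So we can fix $\theta\in(0,1)$ and $\mu>0$, depending only on $(M,g)$, such that
\begin{equation}
\label{hodge}
(1-\theta)\|\nabla\beta\|^2+(\Ric\beta,\beta)\geq3\mu\|\beta\|^2 .
\end{equation}
Adding over components, the same holds for $\cc^N$-valued one-forms.

\begin{lemma}
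\label{fewzero}
We have $\Nn(L_0,2\mu)\leq C\,\Ee_2$.
\end{lemma}

\begin{proof}
Take $U$ from Proposition \ref{frameprop}. Define nonnegative endomorphisms of $E$ by
$$
D=1-UU^*,\qquad K=\sum_i\nabla_iU\,(\nabla_iU)^*,
$$
and let them act on the second factor of $T^*M\otimes E$. Given an $E$-valued one-form $\alpha$, put
$\beta=U^*\alpha$. Then $\nabla_i\beta=U^*\nabla_i\alpha+(\nabla_iU)^*\alpha$. Using
$(1-\theta)|v+w|^2\leq|v|^2+\theta^{-1}|w|^2$ for the first line, we have pointwise
\begin{align*}
(1-\theta)|\nabla\beta|^2&\leq|\nabla\alpha|^2+\theta^{-1}\langle K\alpha,\alpha\rangle,\\
\langle\Ric\beta,\beta\rangle&=\langle\Ric\alpha,\alpha\rangle-\langle(\Ric\otimes D)\alpha,\alpha\rangle
\leq\langle\Ric\alpha,\alpha\rangle+\kappa\langle D\alpha,\alpha\rangle,\\
|\beta|^2&=|\alpha|^2-\langle D\alpha,\alpha\rangle .
\end{align*}
Substituting in \eqref{hodge} gives
\begin{equation}
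\label{transplanted}
3\mu\|\alpha\|^2\leq(L_0\alpha,\alpha)+(W\alpha,\alpha),
\qquad W=\theta^{-1}K+(\kappa+3\mu)D .
\end{equation}
By Proposition \ref{frameprop}, $\int_M\tr W\leq C\Ee_2$.

Let $\varphi_1,\dots,\varphi_m$ be orthonormal eigenforms of $L_0$ with eigenvalues $\leq2\mu$, where
$m=\Nn(L_0,2\mu)$. Put $\rho(x)=\sum_j\varphi_j(x)\varphi_j(x)^*$. Lemma \ref{density} says that
$\rho(x)$ has operator norm at most $a(\kappa+2\mu)^p$. By \eqref{transplanted} we have
$(W\varphi_j,\varphi_j)\geq\mu$ for each $j$. Therefore
$$
\mu m\leq\int_M\tr(W\rho)\leq a(\kappa+2\mu)^p\int_M\tr W\leq C\Ee_2.\qedhere
$$
\end{proof}

\begin{proposition}
\label{few}
We have $\Nn(L,\mu)\leq C(\Ee_2+\Ee_p)$.
\end{proposition}

\begin{proof}
Let $S$ be the span of the eigenforms of $L$ with eigenvalues $\leq\mu$. Let $S'\subset S$ consist of
the forms orthogonal to all eigenforms of $L_0$ with eigenvalues $\leq2\mu$. By Lemma \ref{fewzero},
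$\dim S\leq\dim S'+C\Ee_2$.

Put $c_0=\mu/(2\mu+\kappa)$, so that $c_0(s+\kappa)\leq s-\mu$ for all $s\geq2\mu$. For $\alpha\in S'$
we get
$$
c_0(T\alpha,\alpha)\leq\big((L_0-\mu)\alpha,\alpha\big)\leq-2(\Ff\alpha,\alpha)
\leq2\big((\Ff^2)^{1/2}\alpha,\alpha\big).
$$
Proposition \ref{clr} with $W=2c_0^{-1}(\Ff^2)^{1/2}$, together with \eqref{Fbound}, gives
$\dim S'\leq C\Ee_p$.
\end{proof}

\section{Yang--Mills connections}
\label{yangmills}

The two spectra are related by the following standard identity. On the adjoint bundle it
reflects the gauge invariance of the second variation.

\begin{lemma}
\label{intertwine}
If $\nabla$ is Yang--Mills, then $L(\nabla u)=\nabla(\nabla^*\nabla u)$ for every section $u$ of $E$.
\end{lemma}

\begin{proof}
The Weitzenb\"ock formula on $E$-valued one-forms is
$$
d_\nabla d_\nabla^*+d_\nabla^*d_\nabla=\nabla^*\nabla+\Ric+\Ff=L-\Ff .
$$
Apply it to $\alpha=\nabla u$. We have $d_\nabla d_\nabla^*\alpha=\nabla(\nabla^*\nabla u)$ and
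$d_\nabla\alpha=Fu$. At a point where the frame has vanishing covariant derivative,
$$
\big(d_\nabla^*(Fu)\big)_j=-\sum_i\nabla_i(F_{ij}u)=(d_\nabla^*F)_j\,u-\sum_iF_{ij}\nabla_iu
=-(\Ff\alpha)_j .
$$
So $\nabla(\nabla^*\nabla u)-\Ff\alpha=L\alpha-\Ff\alpha$.
\end{proof}

In view of \eqref{schatten}, the next statement contains Theorem \ref{main}.

\begin{theorem}
\label{strong}
If $\pi_1(M)$ is finite and $\nabla$ is Yang--Mills, then $\rk(E')\leq C\,\Ee_p$.
\end{theorem}

\begin{proof}
Passing to the universal cover preserves the Yang--Mills equation and the rank of $E'$, and multiplies
$\Ee_p$ by the order of $\pi_1(M)$. So we may assume that $M$ is simply connected. We may also replace
$E$ by $E'$, which has the same energies. Then $E$ has no nonzero parallel section. Let $N$ be its
rank, which we may suppose positive.

The map $u\mapsto\nabla u$ is now injective. By Lemma \ref{intertwine}, it sends each eigenspace of
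$\nabla^*\nabla$ into the eigenspace of $L$ with the same eigenvalue. Corollary \ref{many} with
$\tau=\mu$ and Proposition \ref{few} therefore give
$$
N-C\Ee_2\leq\Nn(\nabla^*\nabla,\mu)\leq\Nn(L,\mu)\leq C(\Ee_2+\Ee_p).
$$
By H\"older's inequality, $\Ee_2\leq(N\vol M)^{1-2/p}\,\Ee_p^{2/p}$. So the ratio $s=\Ee_p/N$ satisfies
$1\leq C(s^{2/p}+s)$, and hence $s\geq c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{instantons}]
An anti-self-dual $SU(N)$-connection is Yang--Mills, with $\Ee_2=8\pi^2k$. Thus $\rk(E')\leq Ck$. Since
$M$ is simply connected, $E^{\flat}$ is trivial as a bundle with connection. Hence so is $\det E'$, and
the connection on $E'$ is special unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Choose an invariant inner product on $\mathfrak g$, and let $E$ be the complexified adjoint bundle. The
induced connection is Yang--Mills, and its curvature $\ad F_A$ has norm $|F_A|_B$. The fibre of
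$E^{\flat}$ is $\mathfrak z_A\otimes\cc$. So the first inequality is Theorem \ref{main} for $E$.

The index and nullity of $A$ are those of the second variation on the kernel of $d_A^*$. There the second
variation is a positive multiple of $(L\alpha,\alpha)$, by \cite[\S 6]{BL} and the Weitzenb\"ock formula.
Hence $\mathrm{ind}(A)+\mathrm{nul}(A)\leq\Nn(L,0)$. Eigenforms pull back injectively to the universal
cover, so Proposition \ref{few} bounds this number by $C(\Ee_2+\Ee_p)$. Finally $\Phi$ vanishes on
$E^{\flat}$, and $s^2\leq1+s^p$ for $s\geq0$. By Theorem \ref{strong},
$$
\Ee_2\leq\rk(E')\vol M+\Ee_p\leq C\Ee_p ,
$$
and \eqref{schatten} gives the second inequality.
\end{proof}

\section{Examples}
\label{examples}

\subsection{The growth is linear}

On the round $S^4$, irreducible $SU(N)$-instantons of charge $k$ exist for every $k\geq N/2$, and their
moduli space has dimension $4Nk-N^2+1$ \cite[\S 8]{AHS}. Taking $k=\lceil N/2\rceil$ shows that
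$\varepsilon N$ in Theorem \ref{main} cannot be replaced by a function of faster growth. For every
$k\geq N/2$ the nullity is at least $4Nk-N^2+1>2Nk$, while $\int|F_A|_B^2=16\pi^2Nk$. So both inequalities
of Theorem \ref{groups} are optimal up to the constant.

\subsection{The exponent}

\begin{proposition}
\label{exponent}
Let $M=\cc\pp^m$, $m\geq2$, with the Fubini--Study metric. For each $d\geq1$ there is an irreducible
non-flat Yang--Mills connection of rank at least $d^m/m!$ with $|F|\leq Cd$ everywhere. So Theorem
\ref{main} fails on $M$ if $p=m$ is replaced by any smaller positive exponent.
\end{proposition}

\begin{proof}
Let $E$ be the kernel of the evaluation map $H^0(\Oo(d))\otimes\Oo\to\Oo(d)$. It has rank
$N=\binom{m+d}{m}-1\geq d^m/m!$. With $H$ the hyperplane class, $c_1(E)=-dH$ and
$\mathrm{ch}_2(E)=-d^2H^2/2$. This bundle is slope stable \cite{Paoletti}. So it carries a
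Hermitian--Einstein metric \cite{UY}, unique up to a constant factor, whose Chern connection is irreducible
and Yang--Mills. The pullback of $E$ by any element of $SU(m+1)$ is isomorphic to $E$. By uniqueness, $|F|$
is therefore constant.

Let $\omega$ be the K\"ahler form. The contraction $\Lambda_\omega F$ is a scalar of absolute value at most
$Cd/N$, so $|\Lambda_\omega F|^2\leq Cd^2$. The Chern--Weil identity
$$
\int_M|F|^2=\int_M|\Lambda_\omega F|^2-\frac{8\pi^2}{(m-2)!}\int_M\mathrm{ch}_2(E)\wedge\omega^{m-2}
$$
now gives $|F|^2\leq Cd^2$.
\end{proof}

\subsection{Infinite fundamental groups}

On a flat two-torus of area one, an irreducible projectively flat connection of rank $N$ and degree one is
Yang--Mills with energy $4\pi^2/N$. So without a hypothesis on $\pi_1$ there is not even a gap independent
of $N$. The linear bound fails much more generally.

\begin{proposition}
\label{infinite}
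Let $M_0$ be a closed connected manifold of dimension $n\geq4$ whose fundamental group has finite quotients
of arbitrarily large order. Put $M=M_0\#(S^2\times S^{n-2})$, with any metric. Then $M$ carries irreducible
non-flat Yang--Mills connections of arbitrarily large rank, for which $\sup_M|F|$ stays bounded.
\end{proposition}

\begin{proof}
Take a Hermitian line bundle of degree one on $S^2$, with a unitary connection which is trivial outside a
small disc. Pull it back to $S^2\times S^{n-2}$, and write its curvature as $-2\pi i\eta$. Form the connected
sum along a ball which lies in the region where the connection is trivial and misses a sphere
$\Sigma=S^2\times\{\mathrm{pt}\}$. The complement $X$ of this ball in $S^2\times S^{n-2}$ is a simply
connected part of $M$.

Let $f:M'\to M$ be a connected Galois cover, with finite group $\Gamma$ of order $N$. Then $f^{-1}(X)$
consists of $N$ disjoint copies of $X$. Put our line bundle on one copy and extend it trivially, to get a line
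bundle $\ell$ on $M'$. It has degree one on one lift of $\Sigma$, and degree zero on the others. Let $\zeta$
be the harmonic form representing $c_1(\ell)$, and give $\ell$ a unitary connection with curvature
$-2\pi i\zeta$. A harmonic form minimizes the $L^2$ norm in its class, so
$\|\zeta\|_{L^2(M')}\leq\|\eta\|_{L^2(X)}$.

The direct image $E=f_*\ell$ has rank $N$. Its connection is Yang--Mills, since that condition is local. For
$x\in M$, the balls of a small fixed radius about the points of $f^{-1}(x)$ are disjoint, and isometric to the
ball about $x$. Applying the interior estimate for harmonic forms on each of them gives
$$
|F|^2(x)=4\pi^2\sum_{f(x')=x}|\zeta(x')|^2\leq C\|\zeta\|_{L^2(M')}^2\leq C\|\eta\|^2_{L^2(X)},
$$
a bound independent of the cover.

Finally, $f^*E=\bigoplus_{\gamma\in\Gamma}\gamma^*\ell$. The summands are pairwise non-isomorphic, as one sees
from their degrees on the lifts of $\Sigma$. So a parallel subbundle of $f^*E$ is the sum of some of them.
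Since $\Gamma$ permutes them transitively, $E$ is irreducible. It is not flat, because $\zeta\neq0$.
\end{proof}

Every finitely presented group is the fundamental group of a closed $n$-manifold for each $n\geq4$, and
$\pi_1(M)=\pi_1(M_0)$ above. Combining this with Theorem \ref{main}, we obtain:

\begin{corollary}
Let $\Gamma$ be a finitely presented residually finite group, and let $n\geq4$. The conclusion of Theorem
\ref{main} holds for all closed Riemannian $n$-manifolds with fundamental group $\Gamma$ if and only if
$\Gamma$ is finite.
\end{corollary}

\section{Some remaining questions}

For $n\geq5$ our bound involves the $L^{n/2}$ norm of the curvature. We do not know whether $\rk(E')$ is
bounded by some function of $\Ee_2$ alone. Proposition \ref{exponent} shows that in even dimensions such a
function would have to grow at least like $\Ee_2^{n/4}$. The case of instantons on manifolds with holonomy
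$G_2$ or $\mathrm{Spin}(7)$ would be of particular interest, since there the fundamental group is finite and
$\Ee_2$ is a topological quantity. In our proof, the higher energy is needed only for the curvature term in
Proposition \ref{few}.

The constant $\varepsilon$ depends on the metric through the heat kernel, the first eigenvalue on one-forms,
and the number of moves needed to contract loops in a fine triangulation. We have not tried to optimize it.
On the round $S^4$, one may ask whether the bound $\Ee_2\geq4\pi^2N$, valid for irreducible instantons by
\cite{AHS}, holds for all irreducible Yang--Mills connections of rank $N\geq2$.

\end{document}
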